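\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Regular Languages Beyond Strong Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which contraction conditions define regular languages in all finitely generated groups. Call a path $(\rho_1,\rho_2)$-super-contracting if a ball of radius $\rho_1(r)$, centered at distance $r$ from a subsegment, projects to it with diameter at most $\rho_2(r)$. For unbounded $\rho_1$ and rational $\lambda$, the $(\lambda,\epsilon)$-quasi-geodesics with this property form a regular language in every Cayley graph if and only if $\rho_2$ is bounded. Eike and Zalloum treated geodesics with $\rho_1(r)=r$ and $\rho_2$ constant. We also prove a quasi-isometry invariant version of their theorem. As an application, a finitely generated group quasi-isometric to a proper geodesic space with a contracting ray is virtually $\Z$ or contains a stable free subgroup of rank two. In particular, it is not a torsion group.
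\end{abstract}

\maketitle

\section{Introduction}

Much of the large-scale geometry of a hyperbolic group can be read by a finite automaton. Cannon \cite{Cannon} proved that its geodesic words form a regular language for every finite generating set. Holt and Rees \cite{HR} did the same for $(\lambda,\epsilon)$-quasi-geodesic words with $\lambda$ rational, and showed that rationality is needed. The latter property characterizes hyperbolic groups \cite{HNS}, so in a general group one should only expect an automaton to recognize the negatively curved directions.

The question is how much negative curvature to ask for. A geodesic is \emph{$D$-contracting} if every ball disjoint from it projects to it with diameter at most $D$, and \emph{$D$-super-contracting} if all of its subsegments are $D$-contracting. Eike and Zalloum \cite{EZ} proved that the $D$-super-contracting geodesics form a regular language in every finitely generated group. This condition is restrictive, and it can be destroyed by a change of generating set \cite{ACGH2}. The Morse property is much more flexible, but Morse rays occur in torsion groups \cite{Fink}, which have no infinite regular language of geodesics. Cordes, Russell, Spriano and Zalloum \cite{CRSZ} showed that if a group has the Morse local-to-global property of \cite{RST}, then for each gauge $M$ its $M$-Morse geodesics are contained in a regular language of uniformly Morse geodesics. Abbott and Zbinden \cite{AZ}, building on \cite{HSZ}, proved the converse.

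We put no hypothesis on the group, and locate the exact point at which regularity fails. We use the scale of Arzhantseva, Cashen, Gruber and Hume \cite{ACGH1}, which runs from contraction to the Morse property. A \emph{contraction pair} consists of non-decreasing functions $\rho_1,\rho_2\colon[0,\infty)\to[0,\infty)$ with $\rho_1(r)\le r$. A path is \emph{$(\rho_1,\rho_2)$-super-contracting} if, for each subsegment $\sigma$, every ball that is disjoint from $\sigma$, is centered at distance $r$ from $\sigma$ and has radius at most $\rho_1(r)$ projects to $\sigma$ with diameter at most $\rho_2(r)$. Our main result is a classification.

\begin{theorem}\label{thm:main}
Let $(\rho_1,\rho_2)$ be a contraction pair with $\rho_1$ unbounded, let $\lambda\ge1$ be rational and let $\epsilon\ge0$. The following are equivalent.
\begin{enumerate}
\item The function $\rho_2$ is bounded.
\item For every group $G$ with a finite symmetric generating set $A$, the $(\rho_1,\rho_2)$-super-contracting $(\lambda,\epsilon)$-quasi-geodesic words in $\cay(G,A)$ form a regular language.
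\end{enumerate}
\end{theorem}

The theorem of Eike and Zalloum is the case $\rho_1=\id$, $\rho_2=D$, $(\lambda,\epsilon)=(1,0)$. Taking $G$ hyperbolic gives the regularity theorem of Holt and Rees. The function $\rho_1$ may grow arbitrarily slowly, and this admits geodesics that are not contracting, even in finitely presented groups (Example \ref{ex:heis}). It cannot be taken bounded (Proposition \ref{prop:bounded}). For the original notion of contraction we can also dispense with subsegments.

\begin{theorem}\label{thm:nosuper}
For every group $G$ with a finite symmetric generating set $A$ and every $D\ge0$, the $D$-contracting geodesic words in $\cay(G,A)$ form a regular language.
\end{theorem}

So far, contraction has been measured in the Cayley graph. The next theorem allows it to be measured in any quasi-isometric space. The group need not act on this space, and the space may vary with the word.

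\begin{theorem}\label{thm:qi}
For every $C\ge1$ there is a Morse gauge $M$ with the following property. For every group $G$ with a finite symmetric generating set $A$, there is a regular language $L$ of $M$-Morse geodesic words which contains every geodesic word whose endpoints are sent, by some $(C,C)$-quasi-isometry from $\cay(G,A)$ to a proper geodesic space, into the $C$-neighborhood of an $(\id/C,C)$-super-contracting geodesic.
\end{theorem}

Eike and Zalloum deduced from their theorem that a Cayley graph of a torsion group contains no contracting ray. Our methods show that this is a quasi-isometric obstruction, and give more.

\begin{corollary}\label{cor:free}
Let $G$ be a finitely generated group quasi-isometric to a proper geodesic space that contains a contracting geodesic ray. Then $G$ contains a Morse element of infinite order. Moreover, $G$ is virtually $\Z$ or contains a stable free subgroup of rank two.
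\end{corollary}

This was known when the space is Morse local-to-global \cite{RST}, for instance when it carries an undirected navigable path system \cite{DSZ}. Those are hypotheses on the whole space, whereas ours concerns a single ray. When the ray lies in $\cay(G,A)$ itself, $G$ is virtually $\Z$ or acylindrically hyperbolic \cite{EZ}. We do not know whether this stronger conclusion holds in Corollary \ref{cor:free}.

Here is the plan of the paper.

Section \ref{sec:local} sets up the definitions and shows that super-contraction with bounded $\rho_2$ can be tested on subsegments of bounded length, with no loss in the constants.

Section \ref{sec:regular} contains a cone types theorem for quasi-geodesics, the implication $(1)\Rightarrow(2)$ of Theorem \ref{thm:main}, and Theorem \ref{thm:nosuper}.

Section \ref{sec:sharp} gives the counterexamples, which complete the proof of Theorem \ref{thm:main}.

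Section \ref{sec:qi} establishes a local-to-global principle, from which Theorem \ref{thm:qi} and Corollary \ref{cor:free} follow.

\section{Super-contraction is a local property}\label{sec:local}

\begin{definition}[contracting and super-contracting]
Let $Z$ be a non-empty closed subset of a proper geodesic space. Write $\pi_Z(x)$ for the set of points of $Z$ nearest to $x$, and $\pi_Z(B)=\bigcup_{x\in B}\pi_Z(x)$. Fix a contraction pair. A closed ball $B$ with center $x$ and radius $r\ge0$ is \emph{admissible} for $Z$ if $r<d(x,Z)$ and $r\le\rho_1(d(x,Z))$. The set $Z$ is \emph{$(\rho_1,\rho_2)$-contracting} if every admissible ball satisfies
\[\diam\pi_Z(B)\le\rho_2(d(x,Z)).\]
A path is \emph{$(\rho_1,\rho_2)$-super-contracting} if the image of every compact subinterval of its domain is $(\rho_1,\rho_2)$-contracting.
\end{definition}

This is the notion of \cite{ACGH1}, phrased with balls so that the pair $(\id,D)$ gives exactly the definitions of \cite{EZ}. Unlike \cite{ACGH1}, we do not assume that $\rho_2/\rho_1\to0$.

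For the rest of this section $X$ is a connected locally finite graph with edges of length one. Paths in $X$ are edge paths, parametrized by arc length with vertices at integer times. A \emph{subpath} has integer endpoints, while a \emph{subsegment} may have real ones.

\begin{definition}[quasi-geodesic, Morse]
A path $p$ is a \emph{$(\lambda,\epsilon)$-quasi-geodesic} if $|s-t|\le\lambda\,d(p(s),p(t))+\epsilon$ for all integers $s,t$ in its domain. A \emph{$K$-quasi-geodesic} is a $(K,K)$-quasi-geodesic. Given a \emph{gauge} $M\colon[1,\infty)\to[0,\infty)$, the path $p$ is \emph{$M$-Morse} if, for all integers $s\le t$, every $Q$-quasi-geodesic from $p(s)$ to $p(t)$ is within Hausdorff distance $M(Q)$ of $p[s,t]$.
\end{definition}

For quasi-geodesics this is the usual Morse property, up to a change of gauge. The next lemma is the argument of \cite[Proposition 4.1]{ACGH1}. We include it because we need maps other than nearest point projections.

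\begin{lemma}[contraction implies Morse]\label{lem:morse}
Let $K\ge1$, and let $f,g\colon[0,\infty)\to[0,\infty)$ satisfy $f(r)\le r$, $f\to\infty$ and $g/f\to0$. There is a gauge $M$ with the following property. Let $p$ be a finite $K$-quasi-geodesic, and let $P$ map the vertices of $X$ to vertices of $p$. Suppose that $d(x,Px)\le Kd(x,p)+K$ for all $x$, and that
\[d(x,y)\le f(d(x,p))\implies d(Px,Py)\le g(d(x,p)).\]
Then $p$ is $M$-Morse.
\end{lemma}

\begin{proof}
Let $q$ be a $Q$-quasi-geodesic from $p(s)$ to $p(t)$. Choose an integer $h$ such that $f(r)\ge1$ and $g(r)\le\lfloor f(r)\rfloor/4Q$ for $r\ge h$. Consider a subpath of $q$, of length $T$, that stays at distance at least $h$ from $p$ and has both ends at distance $h$. Cut it into pieces by advancing $\lfloor f(d(x,p))\rfloor$ steps from the current vertex $x$. Each complete piece moves $P$ by at most $1/4Q$ times its length, and an incomplete last piece moves it by at most $(h+T)/4Q$. Hence
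\[T\le Q(2Kh+2K)+(2T+h)/4+Q.\]
This bounds $T$, so $q$ lies in the $H$-neighborhood of $p$ for some $H=H(Q,K,f,g)$.

Choose integers $t_i$ with $d(q(i),p(t_i))\le H$, starting at $s$ and ending at $t$. Consecutive ones differ by at most $J=K(2H+2)$, so $p[s,t]$ lies within $H+J$ of $q$. If $t_i>t$, then some $t_j$ with $j\le i$ is within $J$ of $t$. Thus $q(j)$ is within $H+J$ of the end of $q$, which bounds $d(q(i),p(t))$. The case $t_i<s$ is symmetric.
\end{proof}

Locality rests on an elementary observation, which refines the intermediate value argument in the bounded jumps lemma of \cite{EZ}. An \emph{arch} of a real function $\phi$ is an interval $[a,b]$ with $\phi(a)=\phi(b)=\min_{[a,b]}\phi$.

\begin{lemma}[arches]\label{lem:arch}
If a continuous function on a compact interval has an arch of length at least $c>0$, then it has an arch with length in $[c,2c]$.
\end{lemma}

\begin{proof}
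By compactness there is a shortest arch $[a,b]$ among those of length at least $c$. Suppose that $b-a>2c$. If the value $\phi(a)$ is taken in $(a,b)$, then $[a,b]$ splits into two shorter arches, one of length at least $c$. Otherwise, let $I\subset(a,b)$ be a closed interval of length $c$, and put $\mu=\min_I\phi>\phi(a)$. The component of $\{\phi\ge\mu\}$ containing $I$ is an arch inside $(a,b)$. Both cases contradict minimality.
\end{proof}

Fix a contraction pair with $\rho_2\le D$, constants $\lambda,\epsilon$, and an integer $E\ge\lambda(D+1)+\epsilon+1$. Rounding to the nearest integers shows that on a $(\lambda,\epsilon)$-quasi-geodesic $p$, for all real $s,t$,
\begin{equation}\label{eq:E}
d(p(s),p(t))\le D\implies|s-t|\le E.
\end{equation}

\begin{lemma}[windows]\label{lem:window}
Let $p$ be a finite $(\lambda,\epsilon)$-quasi-geodesic whose subsegments of length at most $10E$ are $(\rho_1,\rho_2)$-contracting. Let $I'\subseteq I$ be closed intervals in its domain with $|I'|\le10E$, and let $B$ be a ball with center $x$ that is admissible for $p(I')$. Suppose that some $t_0\in I'$ satisfies
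\[p(t_0)\in\pi_{p(I')}(x)\quad\text{and}\quad I\cap[t_0-3E,t_0+3E]\subseteq I'.\]
Then $\pi_{p(I)}(y)=\pi_{p(I')}(y)$ for every $y\in B$.
\end{lemma}

\begin{proof}
Put $\phi(t)=d(y,p(t))$. If $[a,b]$ is an arch of $\phi$ of length at most $10E$, then $p(a)$ and $p(b)$ are projections of $y$ to $p[a,b]$. Either both equal $y$, or the ball $\{y\}$ is admissible for $p[a,b]$. In both cases $b-a\le E$ by \eqref{eq:E}. By Lemma \ref{lem:arch}, $\phi$ has no arch of length at least $2E$.

Let $t$ minimize $\phi$ on $I'$. Since $p(t),p(t_0)\in\pi_{p(I')}(B)$, we have $|t-t_0|\le E$, and so $I\cap[t-2E,t+2E]\subseteq I'$. Suppose that $\phi(s)\le\phi(t)$ for some $s\in I\setminus I'$, say $s>t+2E$. Let $s'\ge t+2E$ be least with $\phi(s')\le\phi(t)$. Then $[t,s']$ is an arch of length at least $2E$, which is impossible. So $\phi$ has the same minimizers on $I$ and on $I'$.
\end{proof}

\begin{proposition}\label{prop:local}
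A finite $(\lambda,\epsilon)$-quasi-geodesic is $(\rho_1,\rho_2)$-super-contracting if and only if all of its subpaths of length at most $10E+1$ are.
\end{proposition}

\begin{proof}
Only the ``if'' direction needs proof. Every subsegment of length at most $10E$ lies in such a subpath, so Lemma \ref{lem:window} applies. Let $B$, with center $x$, be admissible for a subsegment $p(I)$. Choose $t_0\in I$ with $p(t_0)\in\pi_{p(I)}(x)$, and let $I'=I\cap[t_0-3E,t_0+3E]$. Then $d(x,p(I'))=d(x,p(I))$, so $B$ is admissible for $p(I')$ and
\[\diam\pi_{p(I)}(B)=\diam\pi_{p(I')}(B)\le\rho_2\big(d(x,p(I))\big).\qedhere\]
\end{proof}

\section{Bounded projections give regular languages in every group}\label{sec:regular}

Let $G$ be a group with a finite symmetric generating set $A$. A word $w\in A^\star$ has length $|w|$, represents an element $\overline w\in G$, and labels a path $p_w\colon[0,|w|]\to\cay(G,A)$ from the identity $e$. We attribute the properties of $p_w$ to $w$.

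\begin{definition}[regular languages and cones]
A language $L\subseteq A^\star$ is \emph{regular} if there is a finite directed graph with edges labeled by $A$, an initial vertex and a set of accept vertices, such that $L$ is the set of labels of directed paths from the initial vertex to an accept vertex. The \emph{cone} of a word $u$ is $\Cone_L(u)=\{w\in A^\star\mid uw\in L\}$.
\end{definition}

The following theorem supplies the states of all our automata. It follows Cannon's method, as adapted in \cite{EZ} and \cite{CRSZ}. The rationality of $\lambda$ plays the same role as in \cite{HR}.

\begin{theorem}[cone types]\label{thm:cones}
Let $\lambda\ge1$ be rational, let $\epsilon\ge0$ and let $F\subset A^\star$ be finite. Let $L$ be the set of $(\lambda,\epsilon)$-quasi-geodesic words with no subword in $F$. If all words of $L$ are $M$-Morse for one gauge $M$, then $L$ has finitely many cones and is regular.
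\end{theorem}

We first deduce the positive half of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(2)$]
Suppose that $\rho_2\le D$, and let $F$ be the set of words of length at most $10E+1$ that are not $(\rho_1,\rho_2)$-super-contracting. By Proposition \ref{prop:local}, the language in (2) is the language $L$ of Theorem \ref{thm:cones}. Its words are uniformly Morse by Lemma \ref{lem:morse}, applied with a nearest point projection $P$, with $f=\rho_1/2$ and with $g=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Let $m$ bound the lengths of the words in $F$, and let $k=M(2)+1$. Define the \emph{tail} of $u\in L$ to be the function
\[T_u(g)=\max_{s\in\{0,\dots,|u|\}}\big(|u|-s-\lambda\,d(p_u(s),\overline ug)\big)\]
on the finite set of $g\in G$ with $d(e,g)\le k$. Its values lie in $[-\lambda k,\epsilon+\lambda k]$ and in the discrete set $\Z+\lambda\Z$, so there are finitely many tails.

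Suppose that $u,v\in L$ have length at least $m$, the same last $m$ letters and the same tail. We show by induction on $|w|$ that $vw\in L$ implies $uw\in L$. Let $vwa\in L$ with $a\in A$. As $L$ is closed under subwords, $uw\in L$ by induction, and we only need to examine the suffixes of $uwa$. Those of length at most $m$, and those contained in $wa$, are suffixes of $vwa$. It remains to check the quasi-geodesic inequality for a suffix starting at $p_u(s)$, where $0\le s\le|u|$.

A geodesic from $p_u(s)$ to $\overline{uwa}$, followed by the edge back to $\overline{uw}$, is a $2$-quasi-geodesic. Since $uw$ is $M$-Morse, this geodesic passes through a vertex $\overline ug$ with $d(e,g)\le k$. Let $s'$ realize the maximum in $T_v(g)=T_u(g)$. Then
\begin{align*}
|uwa|-s-\lambda\,d(p_u(s),\overline{uwa})
&\le T_u(g)+|wa|-\lambda\,d(g,\overline{wa})\\
&=|vwa|-s'-\lambda\big(d(p_v(s'),\overline vg)+d(\overline vg,\overline{vwa})\big)\\
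&\le|vwa|-s'-\lambda\,d(p_v(s'),\overline{vwa})\le\epsilon.
\end{align*}
So $uwa\in L$. By symmetry, $\Cone_L(u)=\Cone_L(v)$.

Words outside $L$ have empty cone, and only finitely many words are shorter than $m$. Hence there are finitely many cones. Take them as vertices, with an edge labeled $a$ from $\Cone_L(u)$ to $\Cone_L(ua)=\{w\mid aw\in\Cone_L(u)\}$. Start at the cone of the empty word, and accept at the cones containing the empty word. This automaton accepts $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nosuper}]
By \cite[Theorem 1.1]{EZ}, there is a $D'$ such that every $D$-contracting geodesic is $D'$-super-contracting. The language $L'$ of $D'$-super-contracting geodesic words is regular. Let $E$ be the constant of Section \ref{sec:local} for $D'$ and $(\lambda,\epsilon)=(1,0)$.

Let $w\in L'$ and $p=p_w$. For an integer $j\in I=[0,|w|]$, put $I_j=I\cap[j-4E,j+4E]$. Call $j$ \emph{bad} if there is a closed ball $B$ disjoint from $p(I_j)$ such that $\diam\pi_{p(I_j)}(B)>D$ and some projection of its center to $p(I_j)$ is within $1$ of $p(j)$. By Lemma \ref{lem:window}, such a ball is disjoint from $p$ and has the same projection to $p$, so $w$ is not $D$-contracting. Conversely, suppose that a ball disjoint from $p$ has projection of diameter greater than $D$. Choose $p(j)$ within $1$ of a projection of its center. The same lemma shows that $j$ is bad.

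Whether $j$ is bad depends only on the labels $u,v$ of the parts of $p|_{I_j}$ before and after $j$. So our language is obtained from $L'$ by removing finitely many languages of the form $UuvV$. Here $U=A^\star$ if $|u|=4E$, and otherwise $U$ consists of the empty word, and likewise for $V$. Regular languages are closed under differences.
\end{proof}

\begin{corollary}
Let $\rho_1$ be unbounded and $\rho_2$ bounded. If $\cay(G,A)$ contains a $(\rho_1,\rho_2)$-super-contracting geodesic ray, then some element of $G$ acts by a non-trivial translation on a $(\rho_1,\rho_2)$-super-contracting geodesic line.
\end{corollary}

\begin{proof}
The corresponding language of geodesics is regular, infinite and closed under subwords. By the pumping lemma it contains all powers of a non-empty word.
\end{proof}

The next example shows that small radius functions give new geodesics. It uses a distorted subgroup, in the spirit of the divergence examples of \cite{BT}.

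\begin{example}\label{ex:heis}
Let $V=\langle x,y\rangle$ be the integral Heisenberg group, let $c=[x,y]$ and $x'=xc$, and put
\[G=\langle V,a\mid a^{-1}xa=x'\rangle,\qquad A=\{x,x',y,a\}^{\pm1}.\]
Consider the homomorphism $G\to\Z^2$ sending $x,y,a$ to $(1,0),(0,0),(0,1)$. It shows that the line $\gamma$ with $\gamma(j)=a^j$ is geodesic, and that $a^jx^k$ and $a^j(x')^k$ are at distance $|k|+|t-j|$ from $\gamma(t)$.

The $a$-edges from $a^jx^k$ to $a^{j+1}(x')^k$, for $k\in\Z$, form the $j$th \emph{strip}. It separates the Cayley graph, by Britton's lemma. Every point $z$ lies between the strips $j-1$ and $j+1$ for some $j$, and then $d(z,\gamma(t))$ has slope $-1$ for $t\le j$ and slope $1$ for $t\ge j+1$. Suppose that a ball of radius $r$, centered at distance $R$ from a subsegment $\sigma$, projects to $\sigma$ with diameter greater than $5$. Then it crosses two strips $i-1$ and $i$ with $a^i\in\sigma$, so it contains vertices $a^i(x')^k$ and $a^ix^l$. Here $|k|\ge R-r$, and $x^{l-k}c^{-k}$ has length at most $2r$. As balls in $G$ are finite, $R$ is bounded in terms of $r$. Hence $\gamma$ is $(\rho_1,5)$-super-contracting for some unbounded $\rho_1$.

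On the other hand, the vertex $a^jx^{n^2}$ is at distance $n^2$ from $\gamma$ and projects to $a^j$. It is within $4n+1$ of $a^{j+1}x^{n^2}$, because $c^{n^2}=[x^n,y^n]$. So $\gamma$ is not $D$-contracting for any $D$.
\end{example}

\section{The conditions on the contraction pair are necessary}\label{sec:sharp}

The following theorem gives the implication $(2)\Rightarrow(1)$ of Theorem \ref{thm:main}. Its proof uses the principle, due to \cite{ACGH2}, that contraction in a small cancellation group is governed by intersections with relators. Since we need exact bounds, we argue directly with Strebel's curvature count \cite{Strebel}.

\begin{theorem}\label{thm:sharp}
Let $(\rho_1,\rho_2)$ be a contraction pair with $\rho_2$ unbounded. There is a group $G=\langle a,b\rangle$ whose Cayley graph contains a $(\rho_1,\rho_2)$-super-contracting geodesic ray, all of whose subwords represent elements of finite order. For any $\lambda$ and $\epsilon$, no regular language of $(\lambda,\epsilon)$-quasi-geodesic words contains all prefixes of this ray.
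\end{theorem}

\begin{proof}
The last assertion follows from the first by the pumping lemma. Let $\omega$ be the Thue--Morse word in $a,b$. It is infinite and has no non-empty subword of the form $u^3$ \cite{Lothaire}. For $k\ge1$, choose an integer $N(k)\ge700$ with $\rho_2(N(k)/24)\ge75k$. Let $G$ have the relators $v^{N(|v|)}$, where $v$ runs over the non-empty subwords of $\omega$ that are not proper powers. Every subword of $\omega$ has finite order in $G$. Let $\gamma$ be the path labeled $\omega$. A common subword of $\omega$ and a power of $v$ has length less than $3|v|$.

Let $u^{N(|u|)}$ and $w^{N(|w|)}$ be distinct cyclic permutations of relators, and suppose that they have a common prefix of length $7|u|$. If $|w|\le6|u|$, the theorem of Fine and Wilf \cite{Lothaire} makes $u$ and $w$ powers of a common word, so $u=w$. Otherwise $w$ begins with $u^6$. But $w$ is a concatenation of two subwords of $\omega$, and one of them would contain a cube. Both cases are impossible. A positive word shares no letter with the inverse of a positive word, so the presentation satisfies $C'(1/100)$.

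\begin{claim}\label{claim:cycle}
Let $c$ be an embedded cycle consisting of a non-degenerate subsegment $\sigma$ of $\gamma$ and at most four geodesic segments. Then $|\sigma|\le75k$ for some $k\ge1$ with $kN(k)\le2|c|$.
\end{claim}

By Dehn's algorithm \cite[Chapter V]{LS}, $c$ bounds a van Kampen diagram whose faces have perimeter at most $2|c|$. Take such a diagram with the fewest faces. It is reduced, and it is a disc because $c$ is embedded. Let $k$ be the largest $|v|$ among its faces. If there is only one face, then $|\sigma|<3k$.

Otherwise, erase the vertices of degree two and call the resulting edges arcs. For a face, let $e$ and $i$ count its exterior and interior arcs, and let $e_\sigma$ count its exterior arcs that overlap $\sigma$ in positive length. Note that $i\ge e\ge e_\sigma$. Put $\kappa=6-2e-i$. All vertices have degree at least three, so Euler's formula gives $\sum\kappa\ge6$.

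At most five faces have an endpoint of a side of $c$ in the interior of an exterior arc. For these we use $\kappa\le6-e_\sigma$. Every other face satisfies $\kappa\le-e_\sigma$. Indeed, this follows from $\kappa\le6-3e$ if $e\ge3$, or if $e=2$ and $e_\sigma=0$. In the remaining cases $e\le2$, and at most one arc lies on a side other than $\sigma$. That arc is geodesic, so it covers at most half of the perimeter. Each other arc covers less than $1/100$ of the perimeter. Hence $i\ge49$, and again $\kappa\le-e_\sigma$.

Summing gives $\sum e_\sigma\le24$. At most one arc overlaps $\sigma$ in two components. So $\sigma$ is cut into at most $25$ segments, each of length less than $3k$. This proves the claim.

Suppose that $\gamma$ is not geodesic. A shortest non-geodesic subpath $\sigma$, together with a geodesic between its endpoints, forms an embedded cycle $c$ with $|c|<2|\sigma|$. Claim \ref{claim:cycle} gives $700k\le2|c|<300k$, a contradiction.

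Finally, let $Z$ be a subsegment of $\gamma$, and let $B$ be a ball disjoint from $Z$ with center $z$. Put $R=d(z,Z)$. Suppose that $x,y\in B$ have distinct projections $x',y'\in Z$. Geodesics $[y',y]$, $[y,z]$, $[z,x]$, $[x,x']$ have total length at most $6R$ and meet $Z$ only in $x'$ and $y'$. After erasing loops, they form with $[x',y']\subseteq Z$ a cycle as in Claim \ref{claim:cycle}, of length at most $12R$. Hence, for some $k$ with $N(k)\le24R$,
\[d(x',y')\le75k\le\rho_2(N(k)/24)\le\rho_2(R).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:bounded}
There is a Cayley graph in which, for every bounded $\rho_1$ and all sufficiently large $D$, the language of $(\rho_1,D)$-super-contracting geodesic words is not regular.
\end{proposition}

\begin{proof}
Let $H$ be an infinite torsion group with a finite symmetric generating set $A_H$. Its geodesic language is not regular, by the pumping lemma. Let $G=H\times\langle z\rangle$ with $z$ of infinite order, and let $A=A_H\cup\{z^{\pm1}\}$. Define a monoid homomorphism $\theta\colon A_H^\star\to A^\star$ by $\theta(a)=az^2$. A word $w$ is geodesic if and only if $\theta(w)$ is.

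Up to a bounded error, the path $p=p_{\theta(w)}$ moves at speed $2/3$ in $\langle z\rangle$ and at speed at most $1/3$ in $H$. Let $x=(h,z^n)$ be a vertex, let $I$ be a closed interval in the domain of $p$, and let $t_0$ be the point of $I$ nearest to $3n/2$. For an absolute constant $C$ and all $t\in I$,
\[d(x,p(t))\ge d(x,p(t_0))+|t-t_0|/3-C.\]
If $\rho_1\le r$, every admissible ball lies within $r+1$ of some vertex $x$. Its projection to $p(I)$ then lies within $3(C+2r+2)$ of $p(t_0)$. So for $D\ge6(C+2r+2)$, every word $\theta(w)$ is $(\rho_1,D)$-super-contracting. The preimage under $\theta$ of the language in the statement is therefore the geodesic language of $H$. Preimages of regular languages under homomorphisms are regular, and the result follows.
\end{proof}

\section{Regular languages survive quasi-isometries}\label{sec:qi}

Let $X=\cay(G,A)$. Quasi-isometries do not respect nearest point projections, so the method of Section \ref{sec:local} is no longer available. We isolate two features of contraction that they do respect.

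\begin{definition}[quasi-contracting]\label{def:qc}
Let $K\ge1$ be an integer. A finite $K$-quasi-geodesic $p$ is \emph{$K$-quasi-contracting} if there is a map $\tau$, from the vertices of $X$ to the integers in the domain of $p$, such that:
\begin{enumerate}
\item[(Q1)] $|\tau(x)-\tau(y)|\le K$ whenever $d(x,y)\le\max\{1,d(x,p)/K\}$;
\item[(Q2)] for each vertex $x$ there is a $K$-quasi-geodesic $\alpha\colon[0,\ell]\to X$ from $p(\tau(x))$ to $x$, with $u\le Kd(\alpha(u),p)+K$ for all integers $u\in[0,\ell]$.
\end{enumerate}
\end{definition}

Condition (Q1) is a contraction property of the kind used by Masur and Minsky \cite{MM}. Condition (Q2) is close in spirit to constriction for a path system \cite{ACT}. The definition is preserved by translating or reversing $p$ and by increasing $K$. By Lemma \ref{lem:morse} with $P=p\circ\tau$, every $K$-quasi-contracting path is $M_K$-Morse for a gauge $M_K$ depending only on $K$.

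\begin{lemma}\label{lem:transport}
For every $C\ge1$ there is a $K$ with the following property. Let $\Phi\colon X\to Y$ be a $(C,C)$-quasi-isometry to a proper geodesic space, and let $\beta$ be an $(\id/C,C)$-super-contracting geodesic in $Y$. If $\Phi$ sends the endpoints of a geodesic $p$ within $C$ of $\beta$, then every subpath of $p$ is $K$-quasi-contracting.
\end{lemma}

\begin{proof}
All bounds below depend only on $C$. By \cite[Theorem 1.4]{ACGH1}, the subsegments of $\beta$ are uniformly Morse. So $\Phi(p)$ stays near $\beta$, and for each subpath $p'$ the set $\Phi(p')$ is at bounded Hausdorff distance from a subsegment $\beta'$. For a vertex $x$, choose $x^*\in\pi_{\beta'}(\Phi x)$, and choose $\tau(x)$ so that $\Phi(p'(\tau(x)))$ is at bounded distance from $x^*$.

There are constants $R_0,K_0$ such that, if $d(x,p')\ge R_0$ and $d(x,y)\le\max\{1,d(x,p')/K_0\}$, then $d(\Phi x,\Phi y)\le d(\Phi x,\beta')/2C$. In that case $d(x^*,y^*)\le C$. If instead $d(x,p')<R_0$, then for such $y$ the four points $\Phi x,\Phi y,x^*,y^*$ are at bounded distance from each other. In both cases $|\tau(x)-\tau(y)|$ is bounded, which gives (Q1).

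The point at time $u$ on a geodesic from $x^*$ to $\Phi x$ is at distance exactly $u$ from $\beta'$. Apply a quasi-inverse of $\Phi$, with values in the vertices, to the points at integer times. Put $p'(\tau(x))$ at the start of this sequence and $x$ at the end, and join consecutive vertices by geodesics. The resulting path satisfies (Q2) for large $K$.
\end{proof}

The next proposition is the main step. The maps $\tau$ attached to different subpaths are not assumed to be compatible in any way. This matters because they may come from different spaces.

\begin{proposition}[local-to-global]\label{prop:ltg}
Fix an integer $K\ge1$ and a gauge $M$. For every sufficiently large multiple $W$ of $4$ there is a gauge $M'$, depending only on $K$, $M$ and $W$, with the following property. Let $p$ be a finite $K$-quasi-geodesic such that
\begin{enumerate}
\item[(a)] every subpath of length at most $50KW$ is $M$-Morse;
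\item[(b)] every subpath of length $5W$ contains a $K$-quasi-contracting subpath of length $2W$.
\end{enumerate}
Then $p$ is $M'$-Morse.
\end{proposition}

\begin{proof}
All parameters are integers, and $W$ is large in terms of $K$ and $M$ only. Call $m$ a \emph{gate} if the subpath $p_m=p[m-W,m+W]$ is defined and $K$-quasi-contracting. For each gate, fix a map $\tau_m$ as in Definition \ref{def:qc} and put $\phi_m=\tau_m-m$. By (Q2), $|\phi_m(p(m\pm W))\mp W|\le K^2+K<W/2$.

Suppose that a path of length $\ell$ from $x$ to $y$ stays at distance at least $R\ge2W$ from $p(m)$. Then it stays at distance at least $R/2$ from $p_m$. Cutting it into pieces of length $\lfloor R/2K\rfloor\ge R/4K$ and using (Q1) gives
\begin{equation}\label{eq:cross}
|\phi_m(x)-\phi_m(y)|\le4K^2\ell/R+K.
\end{equation}

An \emph{$m$-leg} is a $K$-quasi-geodesic $\alpha$ with $\alpha(0)=p(s)$ for some $|s-m|\le W/2$, such that $u\le Kd(\alpha(u),p_m)+K$ for all $u$. By (Q2), every vertex with $|\phi_m|\le W/2$ is the end of an $m$-leg. We first show that legs move away from all of $p$, and not only from $p_m$.

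\begin{claim}\label{claim:legs}
Let $m$ be a gate and let $\Delta=|t-m|\ge W$. Then every $m$-leg is at distance greater than $\Delta/8K$ from $p(t)$. Moreover, $\phi_m(p(t))>W/2$ if $t>m$, and $\phi_m(p(t))<-W/2$ if $t<m$.
\end{claim}

We use induction on $\Delta$, for all gates at once, and assume by symmetry that $t>m$. The second assertion follows from the first, for the values up to $\Delta$. Indeed, the first shows that $\phi_m\circ p$ avoids $[-W/2,W/2]$ on $[m+W,t]$, and this function starts above $W/2$ and has steps of size at most $K$.

Suppose that the first assertion fails for an $m$-leg $\alpha$ starting at $p(s)$. Let $y$ be a vertex of $\alpha$ nearest to $p(t)$. Let $q$ follow $\alpha$ up to $y$ and then a geodesic $[y,p(t)]$. For $a\in\alpha$ and $b\in[y,p(t)]$ we have $d(b,y)\le d(a,b)$ and $d(a,y)\le2d(a,b)$, so $q$ is a $3K$-quasi-geodesic. Since $t-s\le3\Delta/2$ and $d(y,p(t))\le\Delta/8K$, the length of $q$ is at most $3K\Delta$.

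\emph{Case 1: $\Delta\le48KW$.} Let $r=m+3W/4$ and $H=M(3K)$. By (a), $p(r)$ is within $H$ of $q$. As $t-r\ge\Delta/4$, its distance from $[y,p(t)]$ is at least $\Delta/8K-1>H$. So $d(p(r),\alpha(u))\le H$ for some $u$. Then $u\le KH+K$, and $d(p(s),p(r))\le KH+K+H$. For large $W$ this contradicts $r-s\ge W/4$.

\emph{Case 2: $\Delta>48KW$.} By (b) there is a gate $k$ in the middle third of $[m,t]$. The numbers $k-s$, $k-m$ and $t-k$ lie in $[W,\Delta)$. By induction, $\phi_k(p(s))<-W/2$ and $\phi_k(p(t))>W/2$, and $\alpha$ stays at distance at least $R=\Delta/24K$ from $p(k)$. So does $[y,p(t)]$, because $\Delta/3K-1-\Delta/8K\ge R$. Since $R\ge2W$, we may apply \eqref{eq:cross} to $q$ and the gate $k$. This gives $W<288K^4+K$, which is false for large $W$. The claim is proved.

\smallskip
Put $\Lambda=34K^2$. Call a path $\alpha$ with $\alpha(0)=p(s)$ a \emph{perpendicular at $s$} if
\[u+|t-s|\le\Lambda\,d(\alpha(u),p(t))\quad\text{for all $u$, whenever }|t-s|\ge2W.\]
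There are two sources of perpendiculars. To check them, write $\delta=d(\alpha(u),p(t))$. If $\alpha$ is a leg, then Claim \ref{claim:legs} gives $|t-s|<16K\delta$, and so $u\le K(\delta+|t-s|)+K\le18K^2\delta$. If $\alpha$ is a geodesic to a vertex $x$ from a point of $p$ nearest to $x$, then $u\le\delta$ and $|t-s|\le2K\delta+K$. The latter forces $\delta\ge1$, so $u+|t-s|\le4K\delta$.

We will use the following construction twice.
\begin{enumerate}
\item[$(*)$] Let $\alpha$ be a perpendicular at $s$ ending at $x$, and let $k\ge s+2W$ be a gate with $\phi_k(x)\ge-W/2$. Let $y=\alpha(u)$ be the first vertex with $\phi_k(y)\ge-W/2$. Claim \ref{claim:legs} gives $u>0$, so $\phi_k(y)\le-W/2+K$. Thus $y$ is the end of a $k$-leg, of length at most $K(u+k-s)+K$. Hence $y$ is the common end of a perpendicular at $s$ and a perpendicular at some $s''$ with $|s''-k|\le W/2$. Both have length at most $2K(u+k-s)$.
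\end{enumerate}

\begin{claim}\label{claim:sqrt}
Put $\Delta_0=6\Lambda W$. If perpendiculars at $s$ and $s'$ have a common end $x$ and have lengths at most $S$, where $S\ge1$, then $|s-s'|\le\Delta_0\sqrt S$.
\end{claim}

We use induction on $\Delta=|s-s'|$, and may assume that $s<s'$ and $\Delta>\Delta_0$. Choose a gate $k$ in the middle third of $[s,s']$. By symmetry we may assume that $\phi_k(x)\ge0$. Apply $(*)$ to the perpendicular $\alpha$ at $s$. The part of $\alpha$ from $y$ to $x$ stays at distance at least $(u+k-s)/\Lambda\ge2W$ from $p(k)$. So \eqref{eq:cross} gives
\[\frac W2-K\le\frac{4K^2\Lambda S}{u+k-s}+K.\]
For large $W$, it follows that $S'=2K(u+k-s)$ is at most $S/16$. Also $S'\ge1$ and $\Delta/4\le s''-s<\Delta$. By induction, applied at $y$, we get $\Delta\le4\Delta_0\sqrt{S'}\le\Delta_0\sqrt S$. This proves the claim.

\smallskip
For each vertex $x$, fix a nearest point $Px$ of $p$. Let $R=d(x,p)\ge1$ and $d(x,x')\le R/K$. Name the two vertices $x_-,x_+$ so that $Px_\pm=p(s_\pm)$ with $\Delta=s_+-s_-\ge0$. Both are within $2R$ of $p$, and $d(Px,Px')\le4R$, so $\Delta\le5KR$.

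Suppose that $\Delta>\Delta_0$, and choose a gate $k$ in the middle third of $[s_-,s_+]$. By (Q1), $|\phi_k(x_-)-\phi_k(x_+)|\le K$. So $\phi_k(x_-)\ge-W/2$ or $\phi_k(x_+)\le W/2$, and by symmetry we assume the former. Apply $(*)$ to a geodesic from $Px_-$ to $x_-$. We obtain two perpendiculars with a common end, at parameters at least $\Delta/4$ apart, of lengths at most $2K(2R+5KR)\le16K^2R$. By Claim \ref{claim:sqrt}, $\Delta\le16K\Delta_0\sqrt R$.

Thus $d(Px,Px')\le16K\Delta_0\sqrt R$ in all cases. Lemma \ref{lem:morse}, with $f(r)=r/K$ and $g(r)=16K\Delta_0\sqrt r$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qi}]
Take $K$ from Lemma \ref{lem:transport}, and take $W$ from Proposition \ref{prop:ltg} for $K$ and $M_K$. Let $L$ be the set of geodesic words all of whose subwords of length at most $50KW$ are $K$-quasi-contracting. It contains the required words by Lemma \ref{lem:transport}. By Proposition \ref{prop:ltg}, its words are Morse for a gauge depending only on $C$. Hence it is regular by Theorem \ref{thm:cones}.
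\end{proof}

A finitely generated subgroup is \emph{stable} \cite{DT} if it is undistorted and any two of its elements are joined by a uniformly Morse uniform quasi-geodesic. We need two facts about the Morse boundary, the set of Morse geodesic rays up to bounded distance. Any two distinct points of it are joined by a Morse geodesic line \cite{Cordes}. If $G$ is not virtually cyclic, then every $G$-orbit in it is infinite \cite[Proposition 8.1]{CM}.

\begin{proof}[Proof of Corollary \ref{cor:free}]
The given ray is super-contracting by \cite[Theorem 1.1]{EZ}. So for large $C$ the language $L$ constructed above is infinite. It is closed under subwords, so by the pumping lemma it contains all powers of a non-empty word. This word represents a Morse element of infinite order.

Now suppose that $G$ is not virtually cyclic. By Lemma \ref{lem:transport} and K\"onig's lemma, there is a geodesic ray $\gamma$ from $e$ all of whose finite subpaths are $K$-quasi-contracting. Let $w_n$ be its prefix of length $n$. Pass to a subsequence along which the words $w_n^{-1}$ converge to the label of a geodesic ray $\gamma'$. Both rays are Morse. Choose words $h_1,h_2,k_1,k_2$ such that the four rays $\overline{h_i}\gamma$ and $\overline{k_i}\gamma'$ define distinct boundary points.

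For any two of these four rays, consider the bi-infinite path that comes in along the first, passes through $e$ along the chosen words, and leaves along the second. Call these the \emph{model paths}. As a parametrized path, each is at bounded distance from a Morse geodesic line. So there are an integer $K_0\ge K$ and a gauge $M$ such that all model paths are $M$-Morse $K_0$-quasi-geodesics.

Apply Proposition \ref{prop:ltg} to $K_1=4K_0+1$ and $M$, with $W$ larger than twice the length of each $h_i$ and $k_i$. This gives a gauge $M'$. Put $H=M'(1)$, and choose an even integer $N\ge\max\{50K_1W,\,4K_0(1+2H)\}$. Take $n>N$ in our subsequence such that $w_n^{-1}$ agrees with $\gamma'$ for $N$ letters, and set
\[g_1=h_1w_nk_1^{-1},\qquad g_2=h_2w_nk_2^{-1}.\]
Let $p$ be the path spelled by a reduced word in $g_1,g_2$. Each subpath of $p$ of length at most $N$ is a translate of a subpath of a model path. Each subpath of length $5W$ contains $2W$ consecutive letters of $w_n^{\pm1}$. So all subpaths of $p$ satisfy (a) and (b) for $K_1$.

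We show that $p$ is a $2K_0$-quasi-geodesic, by a standard argument (compare \cite[Lemma 2.14]{RST}). Otherwise, let $p[s,t]$ be a shortest subpath with $t-s>2K_0d(p(s),p(t))+2K_0$. Then $t-s>N$. By minimality $p[s,t]$ is a $K_1$-quasi-geodesic, so it is $M'$-Morse. Hence, for $s\le r\le r'\le t$,
\[d(p(s),p(r'))\ge d(p(s),p(r))+d(p(r),p(r'))-2H.\]
Cut $[s,t]$ into intervals with lengths in $[N/2,N]$. An interval of length $j$ increases the distance from $p(s)$ by at least $j/K_0-1-2H\ge j/2K_0$. So $t-s\le2K_0d(p(s),p(t))$, a contradiction.

By Proposition \ref{prop:ltg}, every reduced word in $g_1,g_2$ therefore spells an $M'$-Morse $2K_0$-quasi-geodesic. Thus $\overline{g_1}$ and $\overline{g_2}$ freely generate a stable subgroup.
\end{proof}

\end{document}
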